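# Optimal rates for rational approximation of $C_0$-semigroups without scaling and squaring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egert and Rozendaal proved that the subdiagonal Padé approximants, which are linear combinations of $n+1$ resolvents, approximate a bounded $C_0$-semigroup at rate $n^{1/2-\alpha}$ on $D(A^\alpha)$ for $\alpha>1/2$. We remove both the loss $n^{1/2}$ and the restriction on $\alpha$. After rescaling the poles and changing the weights, $n+1$ resolvents give the optimal rate $n^{-\alpha}$ for all $\alpha\ge0$ on every Banach space. For the unmodified Padé approximants we determine the exact rates: $n^{1/2-\alpha}$ on general Banach spaces, $n^{|1/p-1/2|-\alpha}$ on $L^p$, $n^{-\alpha}$ on Hilbert spaces, and $n^{-1-2\alpha}$ for bounded analytic semigroups. This answers two questions of Gomilko and Tomilov and one of Egert and Rozendaal.

## 1. Introduction

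Throughout, $-A$ generates a $C_0$-semigroup $T$ on a complex Banach space $X$, and $M=\sup_{t\ge0}\|T(t)\|<\infty$. For $n\ge1$ let
$$R_n(z)=\sum_{j=1}^{n+1}\frac{b_{n,j}}{\lambda_{n,j}+z},\qquad \operatorname{Re}\lambda_{n,j}>0,$$
be the $[n/(n+1)]$ Padé approximant of $e^{-z}$. In the notation of [ER], $R_n(z)=r_n(-z)$.

### Known results

**Banach spaces.** The main theorem of Egert and Rozendaal [ER, Theorem 4.1] states that
$$\|R_n(tA)x-T(t)x\|\le C_\alpha M t^\alpha n^{1/2-\alpha}\|A^\alpha x\|\qquad(\alpha>\tfrac12,\ n\ge\alpha-\tfrac12).\tag{1.1}$$

**Hilbert spaces.** Gomilko and Tomilov [GT, Theorem 1.5] obtained the rate $n^{-\alpha}\log n$ for $\alpha>0$. They asked whether the logarithm can be omitted, and whether $R_n(tA)\to T(t)$ strongly on all of $X$.

**Type and cotype.** Rozendaal [Ro, Section 7] considered groups that decay exponentially for positive times. On $L^p$, $1<p<\infty$, his rate is $n^{|1/p-1/2|-\alpha+\varepsilon}$ for every $\varepsilon>0$.

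**Analytic semigroups.** The rate in [ER, Theorem 4.6] is $n^{-\alpha}$ for $\alpha>0$. Strong convergence on $X$ and convergence in operator norm are posed as an open problem in [ER, Remark 4.7].

**Other poles.** Horning and Gerlach [HG] give contour integral methods of order $k-1$ on $D(A^k)$. Battagliola and Peralta [BP] construct probability densities that are sums of $n$ exponentials and have mean $1$ and variance $O(n^{-2})$. Averaging $T$ against these densities gives the rate $n^{-\alpha}$ for $\alpha\le2$. That argument rests on positivity and stops at $\alpha=2$.

### New results

For an integer $k\ge1$ put
$$K_k(x,\delta)=\inf_{x_1\in D(A^k)}\big(\|x-x_1\|+\delta^k\|A^kx_1\|\big).$$
For $0\le\alpha<k$ and $x\in D(A^\alpha)$ one has the standard estimates
$$K_k(x,\delta)\le C_{k,\alpha}M\delta^\alpha\|A^\alpha x\|,\qquad K_k(x,\delta)=o(\delta^\alpha)\quad(\delta\to0).\tag{1.2}$$
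Their proof is recalled in Section 2.

**Theorem A (the optimal rate on every Banach space).**

(a) *Fix $\theta\in(0,1)$. There are explicit weights $w_{n,j}$, depending only on $\theta,n,j$, such that*
$$S_n(z)=\sum_{j=1}^{n+1}\frac{w_{n,j}}{\theta\lambda_{n,j}+z}$$
*satisfies, for every $k\ge1$ and $n\ge n_0(k,\theta)$,*
$$\|S_n(tA)x-T(t)x\|\le C_k\theta^{-k}M\,K_k(x,t/n)\qquad(x\in X,\ t>0).$$
*In particular, $S_n(tA)x\to T(t)x$ for every $x\in X$, uniformly for bounded $t$. For every $\alpha\ge0$, the error on $D(A^\alpha)$ is $O\big((t/n)^\alpha\|A^\alpha x\|\big)$.*

(b) *No rational functions of this degree do better. Let $A=\operatorname{diag}(i\pi j)_{j\ge1}$ on $\ell^2$. For every rational function $r$ of degree at most $n+1$ that is bounded on the right half-plane, there is an eigenvector $x$ with*
$$\|r(A)x-T(1)x\|\ge(2\pi(n+2))^{-\alpha}\|A^\alpha x\|\qquad(\alpha\ge0).$$

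Theorem A gains a factor $n^{1/2}$ over (1.1) with the same number of resolvents, and one sequence serves all $\alpha$. To my knowledge, for $\alpha>2$ this rate was not known on general Banach spaces for any choice of poles.

The next theorem improves the estimates for $R_n$ itself. It also shows that the change of approximants in Theorem A is necessary.

**Theorem B (exact rates for the Padé approximants).** *Put $\beta=\frac12$ for a general Banach space, $\beta=|\frac1p-\frac12|$ for a closed subspace of an $L^p$-space with $1\le p<\infty$, and $\beta=0$ for a Hilbert space.*

(a) *For $n\ge k\ge1$, $t>0$ and $x\in X$,*
$$\|R_n(tA)x-T(t)x\|\le C_kM^2n^\beta K_k(x,t/n).$$
*Hence, for every $\alpha\ge0$, the error on $D(A^\alpha)$ is $O(t^\alpha n^{\beta-\alpha}\|A^\alpha x\|)$. For each fixed $x\in D(A^\alpha)$ it is $o(n^{\beta-\alpha})$, uniformly for bounded $t$. In particular, convergence holds on $D(A^\beta)$.*

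(b) *For each $p\in[1,\infty)$ there is a group of isometries on an $L^p$-space such that, for every $\alpha\ge0$ and all large $n$,*
$$\|R_n(A)-T(1)\|_{D(A^\alpha)\to X}\ge c_{p,\alpha}\,n^{\beta-\alpha},\qquad \beta=|\tfrac1p-\tfrac12|.$$
*Here $c_{p,\alpha}>0$, and $D(A^\alpha)$ carries the graph norm. If $\alpha<\beta$, then $(R_n(A)x)_n$ is unbounded for some $x\in D(A^\alpha)$.*

Thus Padé approximation converges on $D(A^\alpha)$ for all bounded semigroups if and only if $\alpha\ge\frac12$. The case $\beta=0$ answers both questions of [GT] affirmatively.

**Theorem C (analytic semigroups).** *Let $A$ be sectorial of angle less than $\varphi$, where $\varphi<\pi/2$. Put $M_\varphi=\sup_{|\arg z|=\varphi}\|z(z-A)^{-1}\|$. For $n>\alpha\ge0$, $t>0$ and $x\in D(A^\alpha)$,*
$$\|R_n(tA)x-T(t)x\|\le\frac{M_\varphi\,\Gamma(\alpha+1)}{2^{\alpha+1}\pi(\cos\varphi)^{\alpha+2}}\;\frac{\Gamma(n-\alpha)}{(n+1)^\alpha\,n!}\;t^\alpha\|A^\alpha x\|.$$
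*The right side is $O(n^{-1-2\alpha})$, and this order is attained by a positive self-adjoint operator. In particular,*
$$\sup_{t>0}\|R_n(tA)-T(t)\|\le\frac{M_\varphi}{2\pi n\cos^2\varphi}.$$

This solves the problem in [ER, Remark 4.7].

The main ingredient is a lower bound for the Padé denominator throughout the right half-plane, Lemma 4(a). Theorem A combines it with a filter of de la Vallée Poussin type and with Padé-type approximation in the sense of Brezinski [Br].

**Notation.** We write $m=n+1$ and $\mathbb C_+=\{\operatorname{Re}z>0\}$. The symbol $(a)_j=a(a+1)\cdots(a+j-1)$ denotes the rising factorial. Positive constants $C,c$ never depend on $n$ or $t$.

## 2. Functional calculus

We use the Hille–Phillips and sectorial calculi as in [Ha1]. For a finite measure $\mu$ on $[0,\infty)$ let $\hat\mu(z)=\int e^{-sz}\,d\mu(s)$ and $\|\hat\mu\|_{HP}=\|\mu\|$. This norm is submultiplicative, and $\|f(tA)\|\le M\|f\|_{HP}$. Write
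$$f^{[k]}(z)=(m/z)^kf(z).$$
If $f$ and $f^{[k]}$ have finite $HP$-norm, then $f(tA)x_1=(t/m)^kf^{[k]}(tA)A^kx_1$ for $x_1\in D(A^k)$. Splitting $x=(x-x_1)+x_1$ gives
$$\|f(tA)x\|\le\max\{\|f(tA)\|,\|f^{[k]}(tA)\|\}\,K_k(x,t/m).\tag{2.1}$$

*Proof of (1.2).* The first estimate is trivial for $\alpha=0$. For $0<\alpha<k$ let $\rho(z)=1-(1-(1+z)^{-k})^k$ and $x_1=\rho(\delta A)x\in D(A^k)$. Put $\phi_1=z^{-\alpha}(1-\rho)$ and $\phi_2=z^{k-\alpha}\rho$. Then
$$x-x_1=\delta^\alpha\phi_1(\delta A)A^\alpha x,\qquad \delta^kA^kx_1=\delta^\alpha\phi_2(\delta A)A^\alpha x.$$
Both $\phi_i$ decay like a power at $0$ and at $\infty$. The Cauchy integral over $|\arg z|=3\pi/4$ therefore gives $\|\phi_i(\delta A)\|\le C_{k,\alpha}M$. The second estimate follows from the first, because $D(A^k)$ is a core for $A^\alpha$ and $K_k(x,\delta)=O(\delta^k)$ on $D(A^k)$. ∎

The next lemma is Carlson's inequality, as used in [BT] and [ER].

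**Lemma 1.** *Let $f$ be holomorphic near $\overline{\mathbb C_+}$, with $f(z)=O(1/|z|)$ there. Let $\theta\in\mathbb R$ and $F(y)=e^{i\theta y}f(iy)$. If $F'\in L^2(\mathbb R)$, then $f=\hat g$ for some $g\in L^1(0,\infty)$, and*
$$\|f\|_{HP}^2\le\|F\|_2\|F'\|_2.$$
*The right side is unchanged by dilations of $F$.*

*Proof.* By the Paley–Wiener theorem, $f=\hat g$ with $g\in L^2(0,\infty)$. For $a>0$, Cauchy–Schwarz gives
$$\|g\|_1^2\le\frac\pi a\int\big(a^2+(s-\theta)^2\big)|g(s)|^2\,ds.$$
Optimize in $a$ and apply Plancherel's theorem. ∎

Put
$$\|f\|_{\mathcal B}=\int_0^\infty\sup_{y\in\mathbb R}|f'(\xi+iy)|\,d\xi.$$
For Hilbert spaces, the next lemma is the Besov calculus estimate of [Ha2] and [BGT]. The proof uses Haase's transference method [Ha2].

**Lemma 2.** *Let $X$ and $\beta$ be as in Theorem B, and let $f=\hat g$ with $g\in L^1(0,\infty)$. Then*
$$\|f(tA)\|\le4M^2\|f\|_{HP}^{2\beta}\|f\|_{\mathcal B}^{1-2\beta}.$$

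*Proof.* We may take $t=1$. The case $\beta=\frac12$ is clear, and every Hilbert space is isometric to an $\ell^2$-space. So let $X$ be a closed subspace of an $L^p$-space, with $1<p<\infty$.

For $\xi>0$ put $g_\xi(s)=se^{-\xi s}g(s)$, extended by zero to $s<0$. Its Fourier transform is $-f'(\xi+iy)$. By the Riesz–Thorin theorem, convolution with $g_\xi$ on $L^p(\mathbb R)$ has norm at most
$$B(\xi)=\|g_\xi\|_1^{2\beta}\Big(\sup_y|f'(\xi+iy)|\Big)^{1-2\beta}.$$
By Fubini's theorem, the same bound holds on $L^p(\mathbb R;X)$.

Fix $x\in X$. Let $\phi(s)=e^{\xi s}T(-s)x$ for $s\le0$, and $\phi(s)=0$ otherwise. Then $\|\phi\|_p\le M\xi^{-1/p}\|x\|$. The semigroup law gives
$$J(\xi):=\int_0^\infty e^{-\xi\sigma}T(\sigma)(g_\xi*\phi)(\sigma)\,d\sigma=\int_0^\infty s^2e^{-2\xi s}g(s)T(s)x\,ds.$$
By Hölder's inequality, $\|J(\xi)\|\le M^2\xi^{-1}B(\xi)\|x\|$. Since $\int_0^\infty4\xi s^2e^{-2\xi s}\,d\xi=1$, we obtain
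$$\|f(A)x\|=\Big\|\int_0^\infty4\xi J(\xi)\,d\xi\Big\|\le4M^2\|x\|\int_0^\infty B(\xi)\,d\xi.$$
Now apply Hölder's inequality in $\xi$, using $\int_0^\infty\|g_\xi\|_1\,d\xi=\|g\|_1$. ∎

## 3. The Padé approximants in the right half-plane

Write $R=R_n=P/Q$ and $E(z)=R(z)-e^{-z}$. Thus $E(z)=O(z^{2m})$ at $0$. The classical formulas, quoted in [ER, Section 2], read
$$Q(z)=\sum_{j=0}^mq_jz^j,\qquad P(z)=\sum_{j=0}^{m-1}\Big(1-\frac jm\Big)q_j(-z)^j,\qquad q_j=\binom mj\frac{(2m-1-j)!}{(2m-1)!}.\tag{3.1}$$
Define
$$a_l=\frac{q_{m-l}}{q_m}=\binom ml(m)_l,\qquad U(\zeta)=\sum_{l=0}^ma_l\zeta^l,\qquad u(z)=\frac{q_mz^m}{Q(z)}=\frac1{U(1/z)}.$$
We have $(l+1)a_{l+1}=(m^2-l^2)a_l$. Consequently
$$a_1=m^2,\qquad a_l\le\frac{m^{2l}}{l!},\qquad \big((\zeta\partial_\zeta)^2+\partial_\zeta\big)U=m^2U.\tag{3.2}$$
This differential equation is regular for $\zeta\neq0$, and $U(0)=1$. So the zeros of $U$ are simple, and hence so are the zeros $-\lambda_{n,j}$ of $Q$.

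The following product formula is of the Bateman type familiar for generalized Bessel polynomials; see [Gr] for these polynomials. I claim no novelty for the identity itself.

**Lemma 3.**
$$U(\zeta)U(\eta)=\sum_{l=0}^ma_l\sum_{j=0}^l\binom lj(l)_j\,(\zeta+\eta)^{l-j}(\zeta\eta)^j.$$

*Proof.* Write the symmetric polynomial $U(\zeta)U(\eta)$ as $F=\sum c_{i,j}s^i\tau^j$, where $s=\zeta+\eta$ and $\tau=\zeta\eta$. On polynomials in $s$ and $\tau$,
$$\zeta\partial_\zeta+\eta\partial_\eta=s\partial_s+2\tau\partial_\tau,\qquad \zeta\partial_\zeta-\eta\partial_\eta=(\zeta-\eta)\partial_s,\qquad \partial_\zeta-\partial_\eta=-(\zeta-\eta)\partial_\tau.$$
Subtract the differential equations (3.2) in $\zeta$ and in $\eta$, and divide by $\zeta-\eta$. This gives $\partial_\tau F=\partial_s(s\partial_s+2\tau\partial_\tau)F$, that is,
$$(j+1)\,c_{l-j-1,\,j+1}=(l-j)(l+j)\,c_{l-j,\,j}\qquad(0\le j<l).$$
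Setting $\eta=0$ gives $c_{l,0}=a_l$, where $a_l=0$ for $l>m$. The formula follows by induction on $j$. ∎

**Lemma 4.** *The following hold for $z\in\overline{\mathbb C_+}\setminus\{0\}$.*

(a) $\displaystyle |u(z)|^2\le\min\Big\{\Big(1+\frac{2m\operatorname{Re}z}{|z|^2}\Big)^{-m},\ \Big(\frac{|z|}m\Big)^{2m}\Big\}\le1.$

(b) *We have $R'+R=E'+E=h$, where $h(z)=(-1)^{m-1}m\,u(z)^2/z$. Moreover,*
$$|h(z)|\le\min\{(|z|/m)^{2m-1},\,m/|z|\}\le1,\qquad |E(z)|\le(|z|/m)^{2m}.$$

(c) *All zeros of $P$ and $Q$ have modulus less than $3m$, and $|R(z)|\le\min\{1,3m/|z|\}$. For $y>0$, the function $y\mapsto|R(imy)|$ is decreasing and is at least $(1+y^2)^{-1/2}$.*

(d) *For real $y\ne0$, $\ |u'(iy)|\le\min\{(|y|/m)^{m-1},\,3m^2/y^2\}$.*

*Proof.* (a) Apply Lemma 3 with $\zeta=1/z$ and $\eta=\bar\zeta$. All terms are nonnegative. The terms with $j=0$ sum to
$$U(2\operatorname{Re}\zeta)\ge(1+2m\operatorname{Re}\zeta)^m,$$
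since $(m)_l\ge m^l$. The term with $j=l=m$ is at least $(m|\zeta|)^{2m}$. This proves (a), and shows that $Q$ has no zeros in $\overline{\mathbb C_+}$.

(b) The polynomial $P'Q-PQ'+PQ=Q^2(E'+E)$ has degree $2m-1$ and is $O(z^{2m-1})$ at $0$. It therefore equals its leading term, $(-1)^{m-1}mq_m^2z^{2m-1}$. This proves the identity, and (a) gives the bound on $h$. Integrating along a segment, we get
$$E(z)=\int_0^ze^{w-z}h(w)\,dw.\tag{3.3}$$
Since $|e^{w-z}|\le1$ on the segment, the bound on $E$ follows.

(c) By Lemma 3,
$$W(z):=U(1/z)U(-1/z)=1+\sum_{l=1}^ma_l\,(l)_l\,(-z^{-2})^l.$$
The polynomial $Q(z)Q(-z)-P(z)P(-z)$ has degree $2m$ and is $O(z^{2m})$ at $0$, so it equals its leading term. Hence
$$Q(z)Q(-z)=(-1)^mq_m^2z^{2m}W(z),\qquad P(z)P(-z)=(-1)^mq_m^2z^{2m}(W(z)-1).$$
By (3.2), $a_l(l)_l\le m^{2l}\binom{2l-1}{l}\le4^{l-1}m^{2l}$. For complex $z$ with $|z|\ge3m$ we therefore have
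$$W(z)-1=-(m/z)^2(1+\epsilon(z)),\qquad|\epsilon(z)|\le\sum_{l\ge1}(4/9)^l=\tfrac45.$$
Thus $W(z)\notin\{0,1\}$ there, which locates the zeros of $P$ and $Q$.

On the imaginary axis, $W\ge1$ and $|R|^2=1-1/W\le\min\{1,W-1\}$. This gives the upper bounds for $|R|$ on the axis. The maximum principle, applied to $R$ and to $zR$, extends them to $\mathbb C_+$. Finally, $W(imy)$ decreases in $y>0$ and is at least $1+y^{-2}$.

(d) By (3.1), $zQ'(z)=m(Q(z)-P(-z))$. Hence $u'(z)=(m/z)\,u(z)P(-z)/Q(z)$, and so
$$|u'(iy)|=(m/|y|)\,|u(iy)|\,|R(iy)|.$$
Now apply (a) and (c). ∎

## 4. Proof of Theorem A

### Construction

Let $\psi$ equal $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$, and be linear in between. Put $L=\lfloor\sqrt m\rfloor$, and let
$$\Psi(v)=\sum_{l=0}^L\psi(l/L)\binom Llv^l(1-v)^{L-l}$$
be the Bernstein polynomial of $\psi$. Define the entire functions
$$\omega(\eta)=\Big(\frac{\sin\eta}{\eta}\Big)^2,\qquad G=\Psi\circ\omega,\qquad f(z)=e^{-\theta z}G(8iz/m).$$
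Let $[\,\cdot\,]_{<m}$ denote the Taylor polynomial at $z=0$ of degree less than $m$. Set
$$V=\frac{[Qf]_{<m}}{Q},\qquad S_n(z)=V(z/\theta).$$
Since $Q$ has simple zeros, $S_n$ has the stated form, with
$$w_{n,j}=\theta\,\frac{[Qf]_{<m}(-\lambda_{n,j})}{Q'(-\lambda_{n,j})}.$$

Fix $k\ge1$. Choose $n_0(k,\theta)$ so that for $n\ge n_0$,
$$L\ge3k+3,\qquad 16/\sqrt m<\min\{\theta,1-\theta\}.$$
We first show that $f$ approximates $e^{-\theta z}$ at the required rate. We then show that $V-f$ is negligible.

### Step 1: estimates for $f$

The function $\omega(8y/m)$ is the Fourier transform of the triangular probability density on $[-16/m,16/m]$. The polynomial $\Psi$ has degree at most $L$ and no constant term. Hence $f=\hat g$, where $g$ is a Lipschitz function supported in
$$[\theta-16L/m,\ \theta+16L/m]\subset(0,1).$$

For $0\le v\le1$ we claim that
$$0\le\Psi(v)\le\min\{1,8v\}^{L/3},\qquad0\le\Psi'(v)\le12\min\{1,8v\}^{L/3-1}.\tag{4.1}$$
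Indeed, $\Psi\le1$. Only indices $l>L/3$ contribute to $\Psi$, so $\Psi(v)\le2^Lv^{L/3}$. Also,
$$\Psi'(v)=\sum_{l=0}^{L-1}L\Big(\psi\big(\tfrac{l+1}L\big)-\psi\big(\tfrac lL\big)\Big)\binom{L-1}lv^l(1-v)^{L-1-l}.$$
The factors $L(\psi(\frac{l+1}L)-\psi(\frac lL))$ lie in $[0,3]$ and vanish unless $l>L/3-1$. Thus $\Psi'(v)\le3\min\{1,2^{L-1}v^{L/3-1}\}$, which proves (4.1).

By symmetry, $\Psi(1-v)=1-\Psi(v)$. On the real line we have $0\le\omega\le\min\{1,\eta^{-2}\}$ and $1-\omega\le\eta^2/3$, and $\omega'$ is bounded. Since $L/3-1\ge k$, (4.1) yields
$$|G|+|G'|\le C\min\{1,\eta^{-2}\},\qquad|1-G|+|G'|\le C_k\min\{1,\eta^{2k}\}.$$
Hence $G$, $\eta^{-k}(G-1)$ and their first derivatives have $L^2$-norms at most $C_k$.

The functions $f$ and $(f-e^{-\theta z})^{[k]}$ are entire, and are $O(1/|z|)$ on $\overline{\mathbb C_+}$. Their values at $z=iy$, multiplied by $e^{i\theta y}$, are
$$G(\eta)\quad\text{and}\quad(8/i)^k\eta^{-k}(G(\eta)-1),\qquad\text{where }\eta=8y/m.$$
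Lemma 1 gives
$$\|f\|_{HP}+\|(f-e^{-\theta z})^{[k]}\|_{HP}\le C_k.\tag{4.2}$$

### Step 2: a formula for $V-f$

Put $Y(s,z)=[Q(z)e^{-sz}]_{<m}/Q(z)$. Then
$$Y(0,z)=1-u(z),\qquad Y(1,z)=R(z),\qquad V(z)=\int_0^1g(s)Y(s,z)\,ds.$$
The coefficient of $z^{m-1}$ in $Q(z)e^{-sz}$ is $q_mN(s)$, where
$$N(s)=\sum_{l=0}^{m-1}a_{l+1}\frac{(-s)^l}{l!}.$$
Since $\partial_s[Qe^{-sz}]_{<m}=-z[Qe^{-sz}]_{<m-1}$, we have $(\partial_s+z)Y=u(z)N(s)$. Solving this equation gives
$$Y(s,z)-e^{-sz}=u(z)\Big(\int_0^se^{-(s-\sigma)z}N(\sigma)\,d\sigma-e^{-sz}\Big).\tag{4.3}$$

Let $\nu$ be the signed measure $N(\sigma)\,d\sigma-\delta_0$ on $[0,1]$. At $s=1$, (4.3) reads
$$E(z)=u(z)e^{-z}\int e^{\sigma z}\,d\nu(\sigma).$$
At $0$ we have $E=O(z^{2m})$, while $u$ vanishes to order exactly $m$. So $\nu$ annihilates every polynomial of degree less than $m$. Applying this to the real polynomial $N$ gives $\int_0^1N^2=N(0)=m^2$. Therefore
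$$\|\nu\|\le m+1.$$

Integrating (4.3) against $g$, we obtain
$$V-f=u\,\hat d,\qquad d(s)=\int g(s+\sigma)\,d\nu(\sigma)\quad(s\ge0).\tag{4.4}$$
The function $d$ vanishes for $s\ge1$.

### Step 3: $V-f$ is negligible

By Fourier inversion,
$$d(s)=\frac1{2\pi}\int_{\mathbb R}f(iy)e^{iys}\Big(\int e^{iy\sigma}\,d\nu(\sigma)\Big)dy.$$

For $|y|\le m/2$ we use $|f(iy)|\le1$, and we subtract from $e^{iy\sigma}$ its Taylor polynomial of degree $m-1$ at $\sigma=\frac12$. This gives
$$\Big|\int e^{iy\sigma}\,d\nu(\sigma)\Big|\le(m+1)\frac{(|y|/2)^m}{m!}\le(m+1)(e/4)^m.$$

For $|y|\ge m/2$ the inner integral has modulus at most $m+1$, and (4.1) gives
$$|f(iy)|\le\Big(\frac{m^2}{8y^2}\Big)^{L/3}\le2^{-L/3}\frac{m^2}{4y^2}.$$

Combining the two ranges,
$$\|\hat d\|_{HP}\le\|d\|_\infty\le m^2\big((e/4)^m+2^{-L/3}\big).\tag{4.5}$$

A crude bound for $u$ now suffices. Since $u(\infty)=1$, Lemma 4(a),(d) give
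$$|1-u(iy)|\le\min\{2,3m^2/|y|\},\qquad\|u'(i\,\cdot)\|_2\le C\sqrt m.$$
As $m>k$, they also show that $u^{[k]}$ and its derivative are at most $C\min\{1,m/|y|\}$ in modulus at $iy$. Applying Lemma 1 to $1-u$ and to $u^{[k]}$ yields
$$\|u\|_{HP}+\|u^{[k]}\|_{HP}\le Cm.$$
With (4.4) and (4.5), this gives
$$\|V-f\|_{HP}+\|(V-f)^{[k]}\|_{HP}\le Cm^3\big((e/4)^m+2^{-L/3}\big)\le C.$$

By (4.2), both $V-e^{-\theta z}$ and $(V-e^{-\theta z})^{[k]}$ therefore have $HP$-norm at most $C_k$. Apply (2.1) with $t/\theta$ in place of $t$:
$$\|S_n(tA)x-T(t)x\|\le C_kM\,K_k\Big(x,\frac t{\theta m}\Big)\le C_k\theta^{-k}M\,K_k(x,t/n).$$
Together with (1.2), this proves part (a).

### The lower bound

The function $\operatorname{Re}r(iy)$ is a real polynomial of degree at most $2m$ divided by a positive polynomial. Suppose that $|r(i\pi j)-(-1)^j|<1$ for all $1\le j\le2m+2$. Then the numerator has at least $2m+1$ sign changes, which is impossible. So some standard basis vector $e_j$ with $j\le2m+2$ satisfies
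$$\|r(A)e_j-T(1)e_j\|\ge1,\qquad\|A^\alpha e_j\|\le(2\pi(m+1))^\alpha.$$
This proves part (b). ∎

## 5. Proof of Theorem B

### The upper bound

**Proposition 5.** *Let $n\ge k\ge1$, and let $f$ be either $R$ or $E^{[k]}$. Then $f$ is the Laplace transform of an $L^1$-function, and*
$$\|f\|_{HP}\le C\sqrt m,\qquad\|f\|_{\mathcal B}\le C_k.$$

*Proof.* We have
$$R'=h-R,\qquad (E^{[k]})'=(h-E)^{[k]}-\frac kmE^{[k+1]}.$$
Apply Lemma 4(b),(c) separately for $|z|\le m$ and $|z|\ge m$, using $|E|\le2$ in the second range. This gives
$$|f(z)|+|f'(z)|\le C\min\{1,m/|z|\}\qquad(z\in\overline{\mathbb C_+}).\tag{5.1}$$
Lemma 1 now yields the $L^1$-representation and the $HP$-bound.

Let $z=\xi+iy$ with $\xi>0$, and put $a=m/|z|$. Lemma 4(a) and Bernoulli's inequality give
$$|h(z)|\le\frac a{1+2\xi a^2}\le\frac1{\sqrt{8\xi}}.$$
Integrating $R'+R=h$ horizontally from $iy$, we obtain
$$|R(z)|\le e^{-\xi}+\int_0^\xi\frac{e^{\sigma-\xi}}{\sqrt{8\sigma}}\,d\sigma\le C\xi^{-1/2}.$$
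Hence $|E(z)|\le C\xi^{-1/2}$ as well. For $|z|\ge m/2$ it follows that $|E^{[k]}(z)|\le2^kC\xi^{-1/2}$. For $|z|\le m/2$, Lemma 4(b) gives
$$|E^{[k]}(z)|\le2^{k-2m}\le2^km^{-1/2}\le2^k\xi^{-1/2}.$$

Thus $|f(z)|\le C_k(\operatorname{Re}z)^{-1/2}$ on $\mathbb C_+$. Cauchy's estimate on the circle of radius $\xi/2$ about $z$, together with (5.1), yields
$$\sup_y|f'(\xi+iy)|\le C_k\min\{1,\xi^{-3/2}\}.$$
The right side is integrable over $\xi>0$. ∎

By Lemma 2 and Proposition 5, the operators $R(tA)$ and $E^{[k]}(tA)$ have norm at most $C_kM^2m^\beta$. The same then holds for $E(tA)=R(tA)-T(t)$. Part (a) follows from (2.1) and (1.2).

### The lower bound

For $p=2$, use Theorem A(b), noting that $\|e_j\|\le\|A^\alpha e_j\|$. For $p\ne2$ we use the oscillatory integral method familiar from the theory of difference schemes [BTW].

Let $T(t)x=x(\cdot-t)$ on $L^p(\mathbb R)$. Then $R(A)$ is the Fourier multiplier $R(iy)$. On functions with Fourier transform in $C_c^\infty(0,\infty)$, the operator $A^\alpha$ is the multiplier $(iy)^\alpha$.

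Let $\mu_1,\dots,\mu_{m-1}$ be the zeros of $P$. By (3.1),
$$\sum_j\lambda_{n,j}=a_1=m^2,\qquad\sum_j\mu_j=2a_2/a_1=m^2-1.$$
By Lemma 4(c), we may expand the logarithms of the linear factors of $P$ and $Q$. For $|w|>3$ this gives
$$R(mw)=\frac{(-1)^{m-1}}w\exp\Big(m\sum_{l\ge1}d_lw^{-l}\Big),\qquad d_l=\frac1{lm}\Big(\sum_j\big(-\tfrac{\lambda_{n,j}}m\big)^l-\sum_j\big(\tfrac{\mu_j}m\big)^l\Big).$$
Here $|d_l|\le2\cdot3^l$ and $d_1=-(2-m^{-2})\le-1$.

Put $\Phi(y)=\operatorname{Im}\sum_ld_l(iy)^{-l}$. Up to a constant factor of modulus one,
$$R(imy)=|R(imy)|\,e^{im\Phi(y)}\qquad(y>3).$$
For $y\ge6$ we have $\Phi''(y)=-2d_1y^{-3}+O(y^{-4})$, uniformly in $m$. So there is an absolute constant $b\ge6$ such that $\Phi''\ge(2b)^{-3}$ on $[b,2b]$. On this interval, Lemma 4(c) shows that $|R(imy)|$ is monotone, at most $1$, and bounded below independently of $m$.

For a nonzero $\chi\in C_c^\infty(b,2b)$ with $\chi\ge0$, let
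$$v_\chi(s)=\frac m{2\pi}\int\chi(y)R(imy)e^{imys}\,dy.$$
This is the function with Fourier transform $\chi(y/m)R(iy)$.

Van der Corput's lemma [St, Chapter VIII, §1.2] states that
$$\Big|\int_Ie^{i\phi}a\Big|\le C\Lambda^{-1/2}\big(\|a\|_\infty+\|a'\|_1\big)$$
whenever $\phi$ is real and $\phi''\ge\Lambda>0$ on the interval $I$. Together with Plancherel's theorem, it gives
$$\|v_\chi\|_\infty\le C_\chi\sqrt m,\qquad c_\chi\sqrt m\le\|v_\chi\|_2\le C_\chi\sqrt m.$$
By Hölder's inequality, $\|v_\chi\|_p\ge c\sqrt m$ for $p\le2$, and $\|v_\chi\|_p\le C\sqrt m$ for $p\ge2$. Fix one such $\chi$.

*Case $p<2$.* Let $x$ have Fourier transform $\chi(y/m)$. By scaling,
$$\|x\|_p+m^{-\alpha}\|A^\alpha x\|_p\le Cm^{1-1/p}.$$
On the other hand, $\|R(A)x\|_p=\|v_\chi\|_p\ge c\sqrt m$.

*Case $p>2$.* Let $x(s)=\overline{v_\chi(-s)}$. The bounds above, for $\chi$ and for $y^\alpha\chi$, give
$$\|x\|_p+m^{-\alpha}\|A^\alpha x\|_p\le C\sqrt m.$$
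The Fourier transform of $R(A)x$ is $\chi(y/m)|R(iy)|^2$. It is nonnegative, is supported in $[0,2bm]$, and has integral at least $cm$. Hence $\operatorname{Re}(R(A)x)(s)\ge cm$ for $|s|\le1/(2bm)$, and so $\|R(A)x\|_p\ge cm^{1-1/p}$.

In both cases
$$\|R(A)x\|_p\ge c\,m^\beta\big(\|x\|_p+m^{-\alpha}\|A^\alpha x\|_p\big).$$
Since $\beta>0$ and $\|T(1)x\|_p=\|x\|_p$, the same bound holds for $E(A)x$ when $m$ is large, with a smaller constant. This is the lower bound in part (b). The last assertion of (b) follows from the uniform boundedness principle. ∎

## 6. Proof of Theorem C

Replacing $A$ by $tA$ leaves $M_\varphi$ unchanged, so we may take $t=1$. By Lemma 4, $z^{-\alpha}E(z)$ decays like a power at $0$ and at $\infty$ in every sector of half-angle less than $\pi/2$. This includes the case $\alpha=0$. Since $E(\bar z)=\overline{E(z)}$, the sectorial calculus gives
$$\|E(A)x\|\le\frac{M_\varphi}\pi\,I\,\|A^\alpha x\|,\qquad I=\int_0^\infty|E(\rho e^{i\varphi})|\,\rho^{-\alpha-1}\,d\rho.$$

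Put $\kappa=\cos\varphi$. By (3.3) and Lemma 4(a),
$$|E(\rho e^{i\varphi})|\le m\int_0^\rho e^{-\kappa(\rho-\sigma)}\Big(1+\frac{2m\kappa}\sigma\Big)^{-m}\frac{d\sigma}\sigma.$$
Use $\rho^{-\alpha-1}\le\sigma^{-\alpha-1}$, integrate first in $\rho$, and substitute $v=2m\kappa/\sigma$. This gives
$$I\le\frac m\kappa\int_0^\infty\Big(1+\frac{2m\kappa}\sigma\Big)^{-m}\frac{d\sigma}{\sigma^{\alpha+2}}=\frac{m}{\kappa(2m\kappa)^{\alpha+1}}\int_0^\infty\frac{v^\alpha\,dv}{(1+v)^m}.$$
The last integral equals $\Gamma(\alpha+1)\Gamma(n-\alpha)/n!$. This proves the stated estimate.

For sharpness, (3.2) gives $u(\sigma)\ge e^{-m^2/\sigma}$ for $\sigma>0$. On the positive axis the integrand in (3.3) has constant sign. Since $m\ge2$,
$$|E(m^2)|\ge m\int_{m^2-1}^{m^2}e^{\sigma-m^2}e^{-2m^2/\sigma}\,\frac{d\sigma}\sigma\ge\frac{e^{-4}}m.$$
For $A=\operatorname{diag}(j^2)_{j\ge1}$ on $\ell^2$ we conclude that
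$$\|E(A)e_m\|\ge e^{-4}m^{-1-2\alpha}\|A^\alpha e_m\|.\qquad∎$$

## 7. Inversion of the Laplace transform

As in [ER, Section 5], consider the left shift semigroup on the bounded uniformly continuous functions $F:[0,\infty)\to X$. For this semigroup, $((\lambda+A)^{-1}F)(0)=\hat F(\lambda)$. Evaluating the estimate of Theorem A at $0$ gives the following.

**Corollary.** *For every such $F$,*
$$\sum_{j=1}^{n+1}\frac{w_{n,j}}t\,\hat F\Big(\frac{\theta\lambda_{n,j}}t\Big)\longrightarrow F(t),$$
*uniformly for bounded $t>0$. If $F,F',\dots,F^{(k)}$ are bounded and uniformly continuous, then for $n\ge n_0(k,\theta)$ the error is at most*
$$C_k\theta^{-k}(t/n)^k\|F^{(k)}\|_\infty.$$

The corresponding rate in [ER, Corollary 5.1] is $n^{1/2-k}$.
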